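\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mov}{Mov}

\begin{document}

\title[Curves with hyperelliptic normalizations on $K3$ surfaces]{On curves with hyperelliptic normalizations in multiples of the polarization of a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,H)$ be a very general primitively polarized $K3$ surface of genus $p\ge5$. We determine all pairs $(m,g)$ for which $|mH|$ contains a family of integral curves of geometric genus $g$ with hyperelliptic normalizations whose associated rational curves cover a non-exceptional threefold in $S^{[2]}$. The answer is governed by Pell's equation. In particular, such curves exist for all $2\le g\le 2m\sqrt{p-2}-1$, whereas no curve with hyperelliptic normalization has $g>m\sqrt{4p+1}-1$. We also find all classes of rational curves ruling a divisor in $S^{[2]}$.
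\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex $K3$ surface and $C\subset S$ an integral curve whose normalization is hyperelliptic of genus $g\ge2$. The $\mathfrak g^1_2$ traces out a rational curve $R_C$ in the Hilbert square $S^{[2]}$. As this fourfold is symplectic, $R_C$ moves in a family of dimension at least two \cite{Ran}. Such a family covers either a surface or a threefold, and in the second case its dimension is exactly two \cite[\S3]{FKP}. We say that a family of curves $C$ \emph{covers} a threefold if the curves $R_C$ do.

Let now $(S,H)$ be a very general primitively polarized $K3$ surface of genus $p$. Flamini, Knutsen and Pacienza \cite[Thm.~5.2]{FKP} proved that for $p\ge4$ the system $|H|$ contains two-dimensional families of nodal curves of geometric genus $3$ with hyperelliptic normalizations. For $p\ge6$ one of these families covers a threefold. They asked which genera occur in $|H|$, and raised the same question for $|mH|$ \cite[\S6.3]{FKP}. Ciliberto and Knutsen \cite{CK} solved the problem in $|H|$, for every gonality. In the hyperelliptic case their result says that the genus $g$ occurs, and is then attained by nodal curves, exactly when
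\begin{equation}\label{eq:CK}
(g+1)^2\le 4p+1 .
\end{equation}
They left the nonprimitive systems open. There, $g=2$ occurs by Chen's theorem on nodal rational curves \cite{Ch}.

On the side of rational curves, uniruled divisors with rulings of primitive class on general polarized symplectic varieties are studied in \cite{CMP,OSY}. These curves may break on a Hilbert square. Regeneration \cite{MP} produces infinitely many uniruled divisors, but does not prescribe the classes of their rulings.

In this paper we treat all $m$. Set $d:=p-1$, and let $\Delta\subset S^{[2]}$ be the divisor of nonreduced subschemes. If $d$ is not a square, $S^{[2]}$ contains exactly one further prime divisor $E$ of negative Beauville--Bogomolov square, and at most one family of curves on $S$ covers it. If $d$ is a square there is no such divisor, and mentions of $E$ should be ignored.

\begin{theorem}\label{thm:main}
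Let $(S,H)$ be a very general primitively polarized $K3$ surface of genus $p=d+1\ge5$, and let $m\ge1$ and $g\ge2$. The following are equivalent.
\begin{itemize}
\item[(i)] The system $|mH|$ contains a family of integral curves of geometric genus $g$ with hyperelliptic normalizations that covers a threefold different from $E$.
\item[(ii)] Either $d$ is not a square, and the minimal positive solution of $a^2-db^2=1$ satisfies
\[
a(g+1)\le 2dbm,\qquad\text{with}\quad a(g+1)\ne 2dbm-1\ \text{ if $b$ is even};
\]
or $d=s^2$, and $g+1<2sm$ or $(m,g+1)=(1,2s)$.
\end{itemize}
If they hold, the family can be chosen to be a two-dimensional irreducible component of the locus of such curves, with $R_C$ transversal to $\Delta$ for general $C$.
\end{theorem}

The following consequence involves neither Pell's equation nor any assumption on the locus covered.

\begin{corollary}\label{cor:main}
Let $(S,H)$ be as above and $g\ge2$. The system $|mH|$ contains an integral curve of geometric genus $g$ with hyperelliptic normalization if $(g+1)^2\le4m^2(p-2)$, and contains none if $(g+1)^2>m^2(4p+1)$.
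\end{corollary}

The nonexistence half follows directly from \cite{BM}; the new part is existence. The two bounds determine the maximal genus up to one as soon as $p\ge6m^2$. One might expect the exact answer to be \eqref{eq:CK} with $p$ replaced by the arithmetic genus of $mH$. This is false, cf.\ Example \ref{ex:15}.

Unlike \cite{FKP,CK}, we do not prove that our curves are nodal. We also do not treat $p\le4$, nor do we classify the families that cover only a surface.

The proof goes through the list of all classes of rational curves ruling a divisor in $S^{[2]}$ (Theorem \ref{thm:rulings}). We specialize to $K3$ surfaces of higher Picard rank, glue rulings into trees, and deform in a direction in which no branch of the tree stays algebraic. This strategy is familiar for rational curves on $K3$ surfaces \cite{BHT,CGL}, and the deformation theory it needs is that of \cite{Ran,AV,CMP}. The trees of \S\ref{S:comb} are modelled on the curves of Bryan and Leung \cite{BL}.

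The class of $R_C$ only bounds the genus of $C$ from above, and to know the genus we must show that $R_C$ is transversal to $\Delta$. For this we obtain $S$ by smoothing a $K3$ surface with one node. The leading term of the deformation of the rational curve is then a nonzero $1$-form on $\PP^1$ with at most two poles. Such a form has no zeros, whereas a tangency would produce one.

The paper is organized as follows. In \S\ref{S:rul} we discuss rulings and their trees, and in \S\ref{S:transv} we prove the transversality statement. We construct rulings in indecomposable classes in \S\ref{S:indec} and in the remaining classes in \S\ref{S:dec}. The results above are deduced in \S\ref{S:end}.

\section{Rational curves covering a threefold}\label{S:rul}

In this section $X$ is a projective fourfold of $K3^{[2]}$-type, with symplectic form $\sigma$.

\subsection{Roots and the movable cone}
The Beauville--Bogomolov form makes $H^2(X,\ZZ)$ a sublattice of index two in $H_2(X,\ZZ)$. We call a class in $H_2(X,\ZZ)$ \emph{even} if it lies in $H^2(X,\ZZ)$, and \emph{odd} otherwise. Even classes have square in $2\ZZ$ and odd ones in $2\ZZ-\frac12$. The product of two classes lies in $\ZZ+\frac12$ if both are odd, and in $\ZZ$ otherwise. Let $N_1(X)$ be the group of Hodge classes in $H_2(X,\ZZ)$.

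If $X=S^{[2]}$, then $N_1(X)=\Pic(S)\oplus\ZZ r$, where $r$ is the class of a fibre of $\Delta\to S$. One has $r^2=-\frac12$ and $[\Delta]=4r$. We set $\delta:=2r$. The small deformations of $X$ on which $\delta$ stays algebraic are the Hilbert squares of the deformations of $S$ \cite{Be}.

A \emph{root} is a primitive class $\alpha\in N_1(X)$ of square $-2$ or $-\frac12$, and its \emph{mirror} is $\alpha^\perp$. Let $W$ be the group generated by the reflections in the mirrors, and $\Mov(X)$ the closure of the movable cone. We use the following results of Markman, see \cite[Thms.~1.6 and 6.18, Lemma 6.22, \S9]{Ma1} and \cite[Thm.~1.11, Cor.~3.6]{Ma2}.

\begin{theorem}\label{thm:markman}
{\rm(a)} The mirrors cut the positive cone into chambers, which $W$ permutes simply transitively. One of them has closure $\Mov(X)$. The roots that define its walls and are nonnegative on it are called \emph{simple}.

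{\rm(b)} Simple roots $\alpha$ correspond bijectively to prime divisors $D_\alpha$ of negative square. The divisor $D_\alpha$ is covered by rational curves of class $\alpha$. Its class is $\alpha$ if $\alpha$ is even, and $4\alpha$ if $\alpha$ is odd.

{\rm(c)} A Hodge isometry $H^2(X',\ZZ)\to H^2(X,\ZZ)$ between two such fourfolds that preserves the positive cones is induced by a birational map followed by an element of $W$.
\end{theorem}

As for any reflection group, distinct simple roots have nonnegative product, and a root that is positive on some class of $\Mov(X)$ is a sum of simple roots. Moreover, a $W$-orbit meets $\Mov(X)$ at most once.

\subsection{Rulings}
Let $D\subset X$ be a uniruled prime divisor. Choose a smooth projective threefold $Y$, a morphism $Y\to T$ with general fibre $\PP^1$, and a dominant morphism $j:Y\to D$. The form $j^*\sigma$ is nonzero and is pulled back from the surface $T$. Hence the rational curves covering $D$ are the closures of the leaves of $\ker(\sigma|_D)$. They form a unique, two-dimensional family, the \emph{ruling} of $D$, and we may take $j$ birational. The class of a general member is called a \emph{ruling class}. We always parametrize the curves by their normalizations.

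Call a subvariety \emph{isotropic} if $\sigma$ restricts to zero on it. A surface in $Y$ dominates $T$ if and only if $j^*\sigma$ is nonzero on it. This has the following consequences.
\begin{itemize}
\item[(R1)] The general curve of a ruling avoids any given isotropic subvariety. Through a general point of a non-isotropic surface in $D$ pass finitely many curves of the ruling, and they are general members of it.
\item[(R2)] Birational maps between our fourfolds preserve rulings and their classes. Indeed, they are compositions of Mukai flops \cite{WW}, hence isomorphisms outside isotropic subvarieties.
\item[(R3)] Call two rulings \emph{linked} if their divisors $D$ and $D'$ are distinct and $D\cap D'$ has a non-isotropic component. For $D\ne D'$, this holds if and only if the general curve of one ruling meets the other divisor. In particular, a ruling of class $A$ is linked to that of a simple root $\alpha\ne A$ if and only if $A\cdot\alpha>0$.
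\end{itemize}

\begin{lemma}\label{lem:four}
Let $\varepsilon$ be an odd simple root. Then $X$ is birational to the Hilbert square of a $K3$ surface $S'$, with $D_\varepsilon$ corresponding to $\Delta$. The general curve of a ruling linked to that of $D_\varepsilon$ meets $D_\varepsilon$ in at least four distinct points. In particular, no ruling class has product $\frac12$ with $\varepsilon$.
\end{lemma}

\begin{proof}
The class $e=2\varepsilon$ has square $-2$ and even product with every class in $H^2(X,\ZZ)$. So $H^2(X,\ZZ)=e^\perp\oplus\ZZ e$, and $e^\perp$ is a $K3$ lattice. Let $x$ be a general rational point of the wall of $\Mov(X)$ lying in $e^\perp$. By surjectivity of the period map, there are a $K3$ surface $S'$ and a Hodge isometry $e^\perp\to H^2(S',\ZZ)$ taking $x$ to an ample class. Extend it by $e\mapsto\delta$. For small $t>0$, the extension takes the interior point $x-te$ of $\Mov(X)$ to an ample class. By Theorem \ref{thm:markman} it comes from a birational map.

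By (R2) we may now assume $X=S'^{[2]}$ and $D_\varepsilon=\Delta$. Pull back the universal double cover of $X$ to a general curve of the ruling. If the curve meets $\Delta$ in at most three points, every component of the pullback is rational. As $S'$ contains only countably many rational curves, a threefold can then be covered only by curves $C+\{y\}$, with $C$ fixed and $y\in S'$ general. These are disjoint from $\Delta$, a contradiction.
\end{proof}

\subsection{Trees of rulings}
A \emph{tree of rulings} is a finite tree with a ruling assigned to each vertex, such that adjacent rulings are linked. To realize it, start with a general curve at one vertex and move along the edges. At each step, choose a point where the current curve meets the next divisor, and attach there a curve of the next ruling. By (R1), every curve is general in its ruling, and the configuration moves in a two-dimensional family.

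The tree is \emph{admissible} if the attaching points on each curve can be chosen distinct. We then obtain a stable map of genus zero. By (R3):
\begin{equation}\label{eq:distinct}
\parbox{0.84\textwidth}{two neighbours of a vertex whose rulings are distinct and not linked are attached at distinct points.}
\end{equation}
A \emph{branch} is one of the two subtrees obtained by deleting an edge. The class of a subtree is the sum of its ruling classes.

\begin{proposition}\label{prop:glue}
Let $M$ be a primitive sublattice of $\Pic(X)$ containing a class of positive square. Assume that an admissible tree has class $A\in M_\QQ$, and that none of its branches has class in $M_\QQ$. Then $A$ is a ruling class on the very general small deformation of $X$ on which $M$ stays algebraic.
\end{proposition}

\begin{proof}
Let $h$ be a general member of our family of stable maps. Every component $N$ of the space of stable maps to $X$ that contains $h$ then contains the whole family. An irreducible component of the general curve in $N$ specializes to a subtree, so it sweeps out an irreducible variety containing the divisors of all vertices of that subtree. As $X$ is not uniruled, and adjacent vertices have different divisors, the subtree is a single vertex. Hence $N$ parametrizes realizations of the same tree, and $\dim N=2$.

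In the Kuranishi family of $X$, the deformations of $h$ have dimension at least $\dim\operatorname{Def}(X)+1$, and they lie over the smooth hypersurface on which $A$ is of Hodge type \cite[Prop.~3.1 and its proof]{CMP}. Let $B$ be the smooth subspace on which $M$ stays algebraic, and $\M$ a component of the space of deformations of $h$ over $B$. Then $\dim\M\ge\dim B+2$. So, near $h$, the map $\M\to B$ is open with two-dimensional fibres.

Over a very general point of $B$ no node persists, since otherwise the class of a branch would be algebraic. The evaluation map of the universal curve over $\M$ is quasi-finite at a general point of the domain of $h$. So the nearby curves cover a threefold. They are not multiple covers, because the fibres of $\M\to B$ have dimension two.
\end{proof}

\section{Smoothing a node of the surface}\label{S:transv}

If $\Gamma$ is a smooth rational curve on a $K3$ surface $S$, then $\Gamma$ is a simple root of $S^{[2]}$. The divisor $D_\Gamma$ consists of the subschemes meeting $\Gamma$, and is ruled by the curves $\Gamma+\{y\}$.

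\begin{proposition}\label{prop:transv}
Let $S_0$ be a projective $K3$ surface containing a smooth rational curve $\Gamma_0$. Let $M\subset\Pic(S_0)$ be a primitive sublattice that is orthogonal to $\Gamma_0$ and contains a class of positive square. Let $A\in M\oplus\ZZ r$ be such that $A-\Gamma_0$ is a ruling class on $S_0^{[2]}$, and let $S$ be a very general small deformation of $S_0$ with $\Pic(S)=M$.

Then $A$ is the class of a ruling on $S^{[2]}$ whose general curve is transversal to $\Delta$. It is also transversal to $D_\Gamma$, for $\Gamma$ in any given finite set of smooth rational curves on $S_0$ with classes in $M$.
\end{proposition}

\begin{proof}
We have $(A-\Gamma_0)\cdot\Gamma_0=2$. Attach a curve $\Gamma_0+\{y\}$, the \emph{tail}, to a general curve $C_0=\PP^1$ of the given ruling. Proposition \ref{prop:glue}, applied to $M\oplus\ZZ\delta$, shows that $A$ is a ruling class. Let $h$ and $\M\to B$ be as in its proof.

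Let $G$ be $\Delta$ or one of the divisors $D_\Gamma$. The tail is disjoint from $G$. By (R1), $C_0$ avoids the singular locus of $G$, the intersection $G\cap D_{\Gamma_0}$, and the locus of subschemes supported on $\Gamma_0$, since all of these are isotropic. We assume that the general member of $\M$ is not transversal to $G$, and derive a contradiction.

\smallskip
\emph{Step 1: the tangency condition.} Let $z$ be a local coordinate on the curves. On a very general fourfold of the family, the points of non-transversality sweep out a non-isotropic surface $Z\subset G$. At a general such point, $TG$ is the direct sum of $TZ$ and the kernel of $\sigma|_{TG}$. The tangent vector $\partial_zh$ lies in $TG$ and is $\sigma$-orthogonal to $TZ$, so it lies in this kernel. Thus the curve has a point $\lambda$ with
\begin{equation}\label{eq:char}
h(\lambda)\in G,\qquad \sigma\bigl(\partial_zh(\lambda),TG\bigr)=0 .
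\end{equation}
This condition is closed, so every member of $\M$ near $h$ has such a point.

\smallskip
\emph{Step 2: an arc in $\M$.} Contract $\Gamma_0$ to a node $o\in\bar S_0$. The deformation space of $\bar S_0$ is the quotient of that of $S_0$ by the reflection in $\Gamma_0$, and it maps smoothly to the deformation space of the node \cite{BW}. So there is a smoothing $\bar{\mathcal S}$ of $\bar S_0$ over a disc with coordinate $\tau$, on which $M$ stays algebraic, and which is given near $o$ by
\[
\tau=\langle\varphi,\varphi\rangle,\qquad \varphi\in\mathbb C^3,
\]
for the standard bilinear form. Its simultaneous resolution is the family over an arc in $B$.

As $\M\to B$ is open, we can lift this arc, after base change, to an arc $h_t$ in $\M$ with $h_0=h$. We may assume that it carries a holomorphic choice $\lambda(t)$ of points satisfying \eqref{eq:char}, and that $\tau=t^N$, where $N\ge2$. For $t\ne0$ the domain of $h_t$ is smooth, since $\Gamma_0$ is not algebraic there.

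Write $C_0\cdot D_{\Gamma_0}=\sum\mu_iz_i$, so that $\sum\mu_i=2$. Contracting the tail gives a family of maps $h(z,t)$ from $\PP^1$ to the symmetric squares of the fibres of $\bar{\mathcal S}$. Away from the $z_i$, it maps to the relative Hilbert square of $\bar{\mathcal S}\setminus\{o\}$, which is smooth over the disc and has a relative symplectic form $\sigma$. The vector $\partial_th$ is vertical modulo $d\tau/dt=Nt^{N-1}$. Therefore
\[
\eta:=\sigma(\partial_th,\partial_zh)\,dz=\sum_{k=0}^{N-2}t^k\eta_k
\]
is well defined modulo $t^{N-1}$, and the $\eta_k$ are holomorphic $1$-forms on $\PP^1\setminus\{z_i\}$.

\smallskip
\emph{Step 3: the leading term of $\eta$.} Near $z_i$, the cycle $h(z,t)$ is the sum of a point $\varphi(z,t)$ near $o$ and a point that stays away from $o$. The vector $\varphi(z,0)$ vanishes at $z_i$ to order exactly $\mu_i$, because the maximal ideal of $o$ generates $\mathcal O_{S_0}(-\Gamma_0)$.

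Near $o$, the symplectic form of the fibres of $\bar{\mathcal S}$ is a unit times the form $\sigma_0$ defined by $v\times v'=\sigma_0(v,v')\varphi$. Hence
\begin{equation}\label{eq:local}
(\eta/dz)\,\varphi\equiv c_1\,\varphi_t\times\varphi_z+c_2\,\varphi \pmod{t^{N-1}},
\end{equation}
where $c_1$ is a unit and $c_2$, the contribution of the second point, is holomorphic at $(z_i,0)$.

We claim that $\eta\not\equiv0$. Otherwise the right hand side of \eqref{eq:local} equals $t^{N-1}\chi$ with $\chi$ holomorphic. Differentiating $\langle\varphi,\varphi\rangle=t^N$ gives
\[
\varphi\times(\varphi_t\times\varphi_z)=\langle\varphi,\varphi_z\rangle\varphi_t-\langle\varphi,\varphi_t\rangle\varphi_z=-\tfrac N2\,t^{N-1}\varphi_z .
\]
So $\varphi\times\chi=-\frac N2c_1\varphi_z$. This is impossible, since for $t=0$ the right hand side vanishes at $z_i$ only to order $\mu_i-1$.

Let $\eta_k$ be the first nonzero coefficient of $\eta$. By \eqref{eq:local}, $\eta_k\,\varphi(z,0)$ is holomorphic at $z_i$. Thus $\eta_k$ is a nonzero section of $\omega_{\PP^1}(\sum\mu_iz_i)\simeq\mathcal O_{\PP^1}$, and has no zeros on $\PP^1\setminus\{z_i\}$.

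\smallskip
\emph{Step 4: conclusion.} The point $\lambda(0)$ lies on $C_0$ and differs from the $z_i$. The divisor $G$ extends over the $\tau$-disc; for $G=D_\Gamma$ this holds because $\Gamma$ is rigid and stays algebraic. Near $h(\lambda(0))$ the extension is smooth over the disc. The derivative of $h(\lambda(t),t)$ is tangent to it, so modulo $t^{N-1}$ the vector $\partial_th+\lambda'(t)\,\partial_zh$ lies in $TG$. By \eqref{eq:char}, $\eta$ vanishes at $(\lambda(t),t)$ modulo $t^{N-1}$. Hence $\eta_k$ vanishes at $\lambda(0)$, contradicting Step 3.
\end{proof}

\section{Rulings in indecomposable classes}\label{S:indec}

\subsection{The list of ruling classes}
From now on $\Pic(S)=\ZZ H$ and $H^2=2d$, with $d\ge4$. The lattice $\Lambda:=N_1(S^{[2]})=\ZZ H\oplus\ZZ r$ has discriminant $-d$. We write $(m,n):=mH-nr$, so that
\[
(m,n)^2=2dm^2-\tfrac12n^2,\qquad (m,n)\cdot r=\tfrac12n .
\]
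Let $\Sigma:=\Lambda\cap\Mov(S^{[2]})$.

If $d$ is not a square, the simple roots are $r$ and
\[
r':=(b,2a)\ \text{ for $b$ odd},\qquad r':=(b/2,a)\ \text{ for $b$ even},
\]
where $(a,b)$ is as in Theorem \ref{thm:main}. Then $E=D_{r'}$, and $\Sigma$ is given by $n\ge0$ and $2dbm-an\ge0$. If $b$ is even, $r'$ is odd and $\Lambda=\ZZ H'\oplus\ZZ r'$ with $H':=(a,2db)$. In that case $H\mapsto H'$, $r\mapsto r'$ defines an isometric involution $\iota$ of $\Sigma$.

If $d=s^2$, the only roots are $\pm r$, and $\Sigma$ is given by $0\le n\le2sm$. We then set $F:=(1,2s)$, and mentions of $r'$ should be ignored.

Call $u\in\Sigma$ \emph{good} if $u\cdot r\ne\frac12$ and $u\cdot r'\ne\frac12$. Explicitly, $n\ne1$, and $2dbm-an\ne1$ if $b$ is even.

\begin{theorem}\label{thm:rulings}
Let $(S,H)$ be very general of genus $p\ge5$. The ruling classes on $S^{[2]}$ are $r$, the class $r'$ or $F$ (whichever is defined), and the good classes of positive square in $\Sigma$. Each of them other than $r$ and $r'$ is the class of a ruling whose general curve is transversal to $\Delta$.
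\end{theorem}

Let $R$ be $F$ or a good class of positive square. In this section and the next we prove:
\begin{equation}\label{eq:goal}
\parbox{0.84\textwidth}{there is a $K3$ surface $S_1$ with $\Pic(S_1)=\ZZ H\oplus\ZZ\theta$, where $H$ is nef and $\theta$ is a smooth rational curve orthogonal to $H$, such that $R-\theta$ is a ruling class on $S_1^{[2]}$.}
\end{equation}
Proposition \ref{prop:transv} will then give the existence part of Theorem \ref{thm:rulings}.

\subsection{Simple roots on special surfaces}
Let $K$ be a negative definite root lattice, and $S_K$ a $K3$ surface whose Picard lattice is the orthogonal sum $\ZZ H\oplus K$, with $H$ nef. The smooth rational curves orthogonal to $H$ form a basis of $K$; we call them the \emph{curves of $K$}. Put $X_K:=S_K^{[2]}$, so that $N_1(X_K)=\Lambda\oplus K$.

\begin{lemma}\label{lem:simple}
The classes $r$, $r'$ and the curves of $K$ are simple roots of $X_K$. Every other simple root has the form $u-w$, with $0\ne u\in\Sigma$ and $w\in K$.
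\end{lemma}

\begin{proof}
If $u-w$ is a root with $u\ne0$ and $w\ne0$, then $w^2\le-2$, so $u^2\ge0$. Its mirror therefore misses the open positive cone of $\Lambda_{\mathbb R}$. Hence the only mirrors through a point of positive square in the cone spanned by $\Sigma$ are those of the roots of $K$ and, on the boundary rays, those of $r$ and $r'$. As $H$ is a limit of ample classes, $\Sigma\subset\Mov(X_K)$, and the first assertion follows. Any other simple root is nonnegative on $r$, $r'$ and $H$, which gives the second.
\end{proof}

A nonzero class in $\Sigma$ is \emph{indecomposable} if it is not a sum of two nonzero classes in $\Sigma$.

\begin{proposition}\label{prop:simple}
Let $u\in\Sigma$ be good and indecomposable. Let $w\in K$ satisfy $w\cdot\Gamma\le0$ for all curves $\Gamma$ of $K$. If $\alpha=u-w$ is a root, it is simple.
\end{proposition}

\begin{proof}
Since $\alpha\cdot H>0$, we can write
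\[
\alpha=\beta_1+\dots+\beta_k+o,\qquad o=xr+yr'+\kappa .
\]
Here the $\beta_i=u_i-w_i$ are simple roots with $0\ne u_i\in\Sigma$, the integers $x,y$ are nonnegative, and $\kappa$ is a sum of curves of $K$. Both $\alpha$ and the $\beta_i$ are nonnegative on each simple root occurring in $o$. As $\alpha^2<0$, we have $k\ge1$.

\smallskip
\emph{The case $k=1$.} The number $\alpha^2-\beta_1^2=o\cdot(\alpha+\beta_1)$ is nonnegative, so it is $0$ or $\frac32$.

If it is $0$, then $o\cdot\alpha=o\cdot\beta_1=0$, whence $o^2=0$. Those of $r,r'$ that occur in $o$ are orthogonal to $u$, so at most one of them occurs. Thus $o$ lies in a negative definite lattice, and $o=0$, as desired.

If it is $\frac32$, then $\alpha$ is odd and $\beta_1$ is even, so an odd root $\varepsilon\in\{r,r'\}$ occurs in $o$. As $u$ is odd and good, $u\cdot\varepsilon\ge\frac32$. Hence $\varepsilon$ occurs once, $u\cdot\varepsilon=\frac32$ and $u_1\cdot\varepsilon=0$. The other root of $\{r,r'\}$ does not occur, since it would also be orthogonal to $u_1$. Then $u_1=u-\varepsilon$ and $u_1\cdot\varepsilon=2$, a contradiction.

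\smallskip
\emph{The case $k\ge2$.} We can write $u=U_1+U_2+x'r+y'r'$, with $0\ne U_i\in\Sigma$ and integers $x',y'\ge0$. Choose such an expression with $x'+y'$ minimal. This sum is positive, as $u$ is indecomposable. Note that $U_i+r\in\Sigma$ if $U_i\cdot r>0$, and that $U_i+r'\in\Sigma$ if $U_i\cdot r'\ge-r'^2$.

If $x'>0$, minimality shows that both $U_i$ are multiples of $H$. Then $u\cdot r\ge0$ forces $y'>0$, and $H\cdot r'\ge2$ contradicts minimality. So $x'=0$, $y'>0$ and $U_i\cdot r'<-r'^2$. Since $u\cdot r'\ge0$, this is only possible if $r'$ is even and $u\cdot r'=0$.

Therefore $u$ generates $r'^\perp\subset\Lambda$. Put $Q:=u^2>0$ and $j_i:=u_i\cdot r'$. The class $2u_i+j_ir'$ is a positive multiple of $u$, so $u_i\cdot u\ge Q/2$. Multiplying $u=\sum u_i+xr+yr'$ by $u$, we find $k=2$ and $2u_i+j_ir'=u$. In particular $u$ is even, and $j_i$ is odd because $u$ is primitive. The product of $(m,n)$ with $r'$ is $2dbm-an$, so the classes $u_i$ are odd. Thus
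\[
-w^2=Q+2,\qquad -w_i^2=u_i^2+\tfrac12=\tfrac14Q-\tfrac12j_i^2+\tfrac12\le\tfrac14Q .
\]
By Cauchy--Schwarz, $\alpha\cdot\beta_i\ge\frac12Q-\frac12\sqrt{Q(Q+2)}>-\frac12$. As $\alpha$ is even, this product is an integer, hence nonnegative. Then $\alpha^2=\alpha\cdot(\beta_1+\beta_2+o)\ge0$, a contradiction.
\end{proof}

\subsection{The building blocks}
Let $K_0:=A_3\oplus A_3$, with chains of curves $\Gamma_1,\Gamma_2,\Gamma_3$ and $\Gamma_1',\Gamma_2',\Gamma_3'$. Put $\theta:=\Gamma_1+\Gamma_2+\Gamma_3$ and $\theta':=\Gamma'_1+\Gamma'_2+\Gamma'_3$. Then $\theta^2=-2$, $\theta\cdot\Gamma_1=\theta\cdot\Gamma_3=-1$ and $\theta\cdot\Gamma_2=0$.

The lattices $K_0$ and $A_1^4$ come from subdiagrams of $E_8$, while $\ZZ H$ and $A_1$ each embed primitively in a hyperbolic plane. So $\ZZ H\oplus K_0\oplus A_1^5$ embeds primitively in the $K3$ lattice, and we fix a surface $S_{K_0\oplus A_1^5}$. Deforming it successively, we obtain very general surfaces $S_{K_0\oplus A_1^4}$ and $S_{K_0}$. Each deformation is taken small enough for the finitely many classes under consideration.

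\begin{proposition}\label{prop:block}
Let $u\in\Sigma$ be good and indecomposable. Then $u-\theta$ is a ruling class on $X_{K_0}$. If $u^2\ge2$, so is $u-\theta-\theta'$.
\end{proposition}

\begin{proof}
Let $A$ be the class in question. It is primitive and $A^2\ge-2$. If $A^2<0$, it is a root, and Proposition \ref{prop:simple} applies.

Otherwise, by the four squares theorem, there are integers $c_1,\dots,c_4\ge0$ such that $A^2-2\sum c_i^2$ is $0$ or $\frac32$. Let $G_0,\dots,G_4$ be the curves of $A_1^5$, and set $A':=A-\sum_{i=1}^4c_iG_i$. Then $A'-G_0$ is a root of $X_{K_0\oplus A_1^5}$, which is simple by Proposition \ref{prop:simple}.

By Proposition \ref{prop:transv}, $A'$ is the class of a ruling on $X_{K_0\oplus A_1^4}$ whose general curve meets $D_{G_i}$ in $2c_i$ distinct points, for $1\le i\le4$. Attach leaves of class $G_i$ at $c_i$ of these points. The resulting tree has class $A$ and is admissible by \eqref{eq:distinct}. Now apply Proposition \ref{prop:glue} with $M=\ZZ H\oplus K_0\oplus\ZZ\delta$.
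\end{proof}

If $R$ is indecomposable, for instance if $R=F$, then \eqref{eq:goal} follows. It suffices to apply Proposition \ref{prop:glue} to the tree with the single vertex $R-\theta$ and to $M=\langle H,\theta,\delta\rangle$.

\section{Rulings in decomposable classes}\label{S:dec}

Let $R\in\Sigma$ be good and decomposable, with $R^2>0$. Call a class in $\Lambda$ \emph{small} if its square is $0$ or $\frac32$, and \emph{large} if its square is at least $2$. Every class in $\Sigma$ is small or large.

\begin{lemma}\label{lem:dec}
Two small classes never form a basis of $\Lambda$. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $R$ is a sum of good indecomposable classes, at least two of which are large;
\item[(b)] $R=ku+u'$, where $k\ge1$ and $u,u'\in\Sigma$ form a basis of $\Lambda$, with $u$ small and $u'$ large;
\item[(c)] $R=ku$, where $k\ge2$ and $u\in\Sigma$ is indecomposable with $u^2=\frac32$.
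\end{itemize}
\end{lemma}

\begin{proof}
Nonzero isotropic classes exist only if $d=s^2$, and the primitive ones are $\pm(1,\pm2s)$. No two of these form a basis. A class of square $\frac32$ gives $4dm^2=n^2+3$, so $d$ is odd and not a square. If two such classes $u,u'$ formed a basis, we would get $(2u\cdot u')^2=4d+9\equiv5\pmod 8$, which is impossible.

Order the indecomposable classes by slope. As for any rational plane cone, two consecutive ones form a basis of $\Lambda$, and every class in $\Sigma$ is a nonnegative integral combination of two consecutive ones. The classes $(1,0)$, $(1,2)$ and $(1,3)$ are indecomposable, large and good. (If $d$ is not a square, use $2db-3a\ge b(2d-3\sqrt{d+1})>2$.) The only indecomposable classes that are not good are $(1,1)$ and, if $b$ is even, its image under $\iota$.

If $R=(m,n)$ with $n\le2m$, then $R$ is a sum of $m\ge2$ classes among $(1,0),(1,2),(1,3)$, since $n\ne1$. So (a) holds. The same applies if $b$ is even and $\iota(R)$ is of this form. In all other cases, $R$ is a combination of two consecutive good classes. At most one of them is small, and the lemma follows.
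\end{proof}

\subsection{Chains}
We prove \eqref{eq:goal} in case (a). Write $R=u_1+\dots+u_k$, with $u_1$ and $u_k$ large. By Proposition \ref{prop:block}, we have on $X_{K_0}$ the ruling classes
\[
A_1:=u_1-\theta-\theta',\qquad A_i:=u_i-\theta\quad(1<i<k),\qquad A_k:=u_k-\theta-\theta'.
\]
Form the path
\[
A_1,\ \Gamma_1,\ \Gamma_2,\ \Gamma_3,\ A_2,\ \Gamma_1,\ \Gamma_2,\ \Gamma_3,\ \dots,\ A_k ,
\]
and attach to $A_k$ the two paths $\Gamma_1',\Gamma_2',\Gamma_3'$ and $\Gamma_3',\Gamma_2',\Gamma_1'$. Adjacent classes have product $1$, and any two neighbours of a vertex are distinct and orthogonal. By (R3) and \eqref{eq:distinct}, this is an admissible tree. Its class is $R-\theta$.

Every branch has a nonzero component in the second summand $A_3$ of $K_0$. For the edges of the long path this component is $\pm\theta'$, and for the other edges it is a nonempty sum of curves $\Gamma_i'$, up to sign. So Proposition \ref{prop:glue}, with $M=\langle H,\theta,\delta\rangle$, gives \eqref{eq:goal}.

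\subsection{Combs}\label{S:comb}
In cases (b) and (c) we specialize instead to a fourfold with a new isotropic class. Note that $R^2\ge6$ in both cases, since $u\cdot u'\ge\sqrt d\ge2$ in case (b).

\begin{lemma}\label{lem:basis}
There is $v\in\Lambda$ such that $u,v$ is a basis, $(v-u)^2<-2$, and one of the following holds, possibly for a new value of $k$:
\begin{itemize}
\item[(I)] $R=ku+v$, with $k\ge1$ and $v$ large;
\item[(II)] $R=ku+v$, with $k\ge2$ and $v$ a root satisfying $u\cdot v>1$;
\item[(III)] $R=ku$, with $k\ge2$ and $u^2=\frac32$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (c), let $u'$ be an indecomposable class next to $u$. We first check that $(u'-ju)^2<-2$ for some positive integer $j$. This is clear if $u^2=0$. If $u^2=\frac32$, the minimum over real $j$ is $-2d/3$, and is attained for $j>0$. At the nearest integer the value is at most $-\frac{2d}3+\frac38<-2$.

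Take the least such $j$, and put $v:=u'-(j-1)u$. This settles case (c). In case (b), we have $v^2\ge-2$ and $v$ is not small, so $v$ is large or a root. If it is a root, then $j\ge2$, so the new $k$ is at least $2$. Furthermore $(u\cdot v)^2=d+u^2v^2>1$, because $d\ge5$ when $u^2=\frac32$. Finally $u\cdot v>0$, because $(v-u)^2<v^2$.
\end{proof}

\emph{The special fourfold.} Let $\pi:\Lambda\to\ZZ$ be the linear form with $\pi(u)=\pi(v)=1$. Enlarge $\Lambda$ to $\Lambda\oplus\ZZ\Phi$ by setting $\Phi^2=0$ and $\Phi\cdot x=\pi(x)$ for $x\in\Lambda$. The quotient $\Phi^\perp/\Phi$ is generated by $v-u$, so the signature is $(1,2)$. The class $\ell:=\Phi+\pi(r)\delta$ is orthogonal to $r$ and has square $2\pi(r)^2$. By \cite[Cor.~2.9]{Mo} there is a $K3$ surface $S_0$ with Picard lattice $\langle H,\ell\rangle\oplus A_3$, and with $H$ in the positive cone. For $X_0:=S_0^{[2]}$ we have
\[
N_1(X_0)=\Lambda\oplus\ZZ\Phi\oplus A_3 .
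\]
The class $\Phi$ is even and lies on the boundary of the positive cone. We write $\Gamma_1,\Gamma_2,\Gamma_3$ for the standard basis of $A_3$, and $\theta$ for their sum.

Since $(v-u)^2<-2$, the roots orthogonal to $\Phi$ form the affine root system of type $\widetilde A_3$, with base $\Gamma_1,\Gamma_2,\Gamma_3$ and $\gamma:=\Phi-\theta$. Choose a chamber that has $\Phi$ in its closure and these four classes among its simple roots. Some $w\in W$ takes it to $\Mov(X_0)$. We suppress $w$ from the notation until the last step, so that the simple roots of this chamber are ruling classes.

A root $\beta$ that is orthogonal to $A_3$ and satisfies $\beta\cdot\Phi=1$ is simple. Indeed, $\beta=\beta_0+o$, where $\beta_0$ is simple with $\beta_0\cdot\Phi=1$, and $o$ is a nonnegative combination of $\gamma$ and the $\Gamma_i$. As $o$ is even, $0=\beta^2-\beta_0^2=o\cdot\beta+o\cdot\beta_0$, and both terms are nonnegative. So $o\cdot\beta=o^2=0$. Thus $o$ is a multiple of $\Phi$ orthogonal to $\beta$, that is, $o=0$.

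In particular $\beta:=u-\Phi$ is a simple root. So is $v$ in case (II). In case (I) we get a simple root $\beta':=v-c\Phi$, where $c\ge2$ is the integer with $v^2-2c\in\{-2,-\frac12\}$. All these roots have product $1$ with $\gamma$.

\smallskip
\emph{The trees.} The \emph{spine} of length $P$ is the path
\[
\gamma,\ \Gamma_1,\ \Gamma_2,\ \Gamma_3,\ \gamma,\ \Gamma_1,\ \Gamma_2,\ \Gamma_3,\ \dots,\ \gamma
\]
with $P$ vertices of class $\gamma$, which we call $\gamma_1,\dots,\gamma_P$. Its class is $P\Phi-\theta$.

In case (I), take $P=k+c$. Attach $\beta'$ to $\gamma_1$, and one leaf $\beta$ to each of $\gamma_2,\dots,\gamma_{k+1}$.

In cases (II) and (III), take $P=k$, and attach one leaf $\beta$ to each of $\gamma_1,\dots,\gamma_{k-1}$. In case (III), attach a second leaf $\beta$ to $\gamma_1$. In case (II), attach $v$ to $\gamma_1$ and a leaf $\beta$ to $v$. This is allowed, as $\beta\cdot v=u\cdot v-1>0$.

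Each of these trees has class $R-\theta$. For every edge, the branch not containing $\gamma_P$ has negative coefficient of $\Phi$. So no branch has class in $M_\QQ$, where $M:=\langle H,\theta,\delta\rangle$.

The trees are admissible. By \eqref{eq:distinct}, we only have to check the points on $\gamma_1$ and on $v$ in cases (II) and (III). If $u^2=\frac32$, then $\beta$ is odd, and by Lemma \ref{lem:four} each leaf $\beta$ can be attached at a free point. If $u^2=0$, we are in case (II), with $v=r$ odd and $\beta$ even. Since $v\cdot D_\gamma=1$, the intersection $D_v\cap D_\gamma$ has just one non-isotropic component $Z$. A general curve of class $\gamma$ meets $Z$ in at least four points by Lemma \ref{lem:four}, but it meets $D_\beta$ only once. Hence $Z\not\subset D_\beta$, and the node joining $v$ to $\gamma_1$ does not lie on $D_\beta$.

\smallskip
\emph{Return to a Hilbert square.} By Proposition \ref{prop:glue}, $w(R-\theta)$ is a ruling class on a deformation $X'$ of $X_0$ with $\Pic(X')=w(M)$. Its square is positive, so its divisor is none of the $D_\alpha$, and $w(R-\theta)\in\Mov(X')$.

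By surjectivity of the period map, $w^{-1}$ is a Hodge isometry from $H^2(X',\ZZ)$ onto $H^2(S_1^{[2]},\ZZ)$, for a surface $S_1$ as in \eqref{eq:goal}, and it preserves the positive cones. We claim that $R-\theta\in\Mov(S_1^{[2]})$. By Lemma \ref{lem:simple}, we need only test the simple roots $u_1-e\theta$ with $0\ne u_1\in\Sigma$. They satisfy $2e^2\le u_1^2+2$, and their product with $R-\theta$ is $R\cdot u_1-2e$. If $u_1^2\ge\frac32$, then
\[
R\cdot u_1\ge\sqrt{6u_1^2}\ge\sqrt{2u_1^2+4}\ge2e .
\]
If $u_1^2=0$, then $e\le1$ and $R\cdot u_1\ge\sqrt d\ge2$. This proves the claim.

By Theorem \ref{thm:markman}(c), some birational map from $X'$ to $S_1^{[2]}$ takes $w(R-\theta)$ to a class that lies in $\Mov(S_1^{[2]})$ and is $W$-conjugate to $R-\theta$. That class is therefore $R-\theta$, which is a ruling class by (R2). This completes the proof of \eqref{eq:goal}.

\section{Curves with hyperelliptic normalizations}\label{S:end}

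\begin{proof}[Proof of Theorem \ref{thm:rulings}]
The classes $r$ and $r'$ are ruling classes by Theorem \ref{thm:markman}. For the other classes in the list, \eqref{eq:goal} and Proposition \ref{prop:transv} give a ruling transversal to $\Delta$ on the very general small deformation of $(S_1,H)$. The moduli space of primitively polarized $K3$ surfaces of genus $p$ is irreducible, and rational curves come in countably many algebraic families. So the same holds for the very general $(S,H)$.

Conversely, a ruling class other than $r$ and $r'$ is nonnegative on $r$, on $r'$ and on all movable classes. Hence it lies in $\Sigma$, and it is good by Lemma \ref{lem:four}.

It remains to exclude $mF$ for $m\ge2$, when $d=s^2$. By \cite{Mk,Sa}, the class $F$ defines a fibration $S^{[2]}\to\PP^2$. Its fibres are the compactified Jacobians of the curves in the polarization of a $K3$ surface of genus two and Picard number one. These curves are integral, so all fibres are irreducible. The discriminant is the dual of a smooth sextic, hence is irreducible too. Thus only one prime divisor is covered by rational curves contained in fibres, and we already know that its ruling has class $F$.
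\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (ii) says that $R:=(m,g+1)$ is $F$ or a good class of positive square in $\Sigma$.

Assume (ii). By Theorem \ref{thm:rulings}, there is a ruling of class $R$ whose general curve meets $\Delta$ transversally, in $2g+2$ points. The universal double cover pulls back on this curve to a smooth hyperelliptic curve $\widetilde C\to\PP^1$ of genus $g$. It comes with a map to $S$ of class $mH$.

Let $C'$ be the normalization of the image. It is not rational, since the ruling covers a threefold and $S$ has only countably many rational curves. So the image of $\PP^1$ in the symmetric square of $C'$ is a $\mathfrak g^1_2$. The map from $\PP^1$ to this pencil is birational, because $\PP^1\to S^{[2]}$ is birational onto its image. Comparing the two double covers of the pencil, we see that $\widetilde C\to C'$ has degree one.

We thus obtain a two-dimensional family of integral curves of geometric genus $g$ in $|mH|$. It covers a threefold, which is not $E$ since $R\ne r'$. A larger irreducible family would cover the same threefold, as $S^{[2]}$ is not uniruled. By uniqueness of the ruling, our family is a component.

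Assume (i). The curves $R_C$ form a ruling, of class $(m,n)\ne r,r'$. Each of them meets $\Delta$ at the $2g+2$ Weierstrass points, so $n\ge g+1$. If $n=g+1$, then (ii) follows from Theorem \ref{thm:rulings}. If $n>g+1$, the same theorem gives $(m,n)\in\Sigma$. Then $2dbm-a(g+1)\ge a\ge2$, or $g+1<2sm$ if $d=s^2$, and (ii) holds again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Put $n:=g+1$, and assume $n^2\le4m^2(d-1)$. If $d=s^2$, then $n<2sm$. If $b=1$, then $a^2n^2\le4m^2(d^2-1)$, so $an<2dm$. If $b\ge2$, the identity
\[
(2db-1)^2-4(d-1)a^2=4d(b^2-b-1)+5
\]
gives $an<m(2db-1)\le2dbm-1$. In all cases Theorem \ref{thm:main} applies.

For the second assertion we use \cite[Prop.~13.1, Lemma 13.3]{BM}. The Mori cone of $S^{[2]}$ is spanned by $r$ and an integral class $(m_0,n_0)$ with $m_0\ge1$ and square at least $-\frac52$. Hence $n_0^2\le m_0^2(4d+5)$. As $R_C$ has class $(m,n')$ with $n'\ge g+1$, we get $(g+1)^2\le m^2(4p+1)$.
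\end{proof}

We end with two examples of the arithmetic in Theorem \ref{thm:main}.

\begin{example}
Let $p=6$, so that $(a,b)=(9,4)$, and let $m=7$. The inequality in (ii) reads $9(g+1)\le280$, and $g=30$ is excluded because $9\cdot31=279$. So the families in $|7H|$ that cover a threefold occur precisely in the genera $2\le g\le29$.
\end{example}

\begin{example}\label{ex:15}
Let $p=15$, so that $(a,b)=(15,4)$, and take $(m,g)=(17,126)$. Then $(g+1)^2=16129$ is smaller than $4p_a(17H)+1=16189$. Nevertheless, $|17H|$ contains no integral curve $C$ of geometric genus $126$ with hyperelliptic normalization.

Indeed, $R_C$ would have class $(17,n)$ with $n\ge127$. This class is negative on $E$, so $R_C\subset E$. The equation $x^2-56y^2=5$ has no solution modulo $7$, so the nef and movable cones of $S^{[2]}$ coincide \cite[Lemma 13.3]{BM}. The birational map of Lemma \ref{lem:four} is therefore an isomorphism $S^{[2]}\simeq S'^{[2]}$. It takes $E$ to $\Delta$, and $H'$ to the generator of $\Pic(S')$, which has square $28$. On $\Delta$, this class is twice the pullback of the generator, so its degree on every curve in $\Delta$ is divisible by $56$. But $R_C\cdot H'=28(255-2n)$.
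\end{example}

\end{document}
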